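\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Nonvanishing of Tor over trivial extensions]
{On the nonvanishing of Tor over trivial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper deals with a theorem of Nasseh and Yoshino: over the trivial
extension of a local ring by its residue field, two non-free finitely
generated modules have nonzero Tor in every degree $n\geq 3$.
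We prove it by writing down one cycle that is not a boundary.
The argument takes a few lines, and it needs neither a direct sum
decomposition of a syzygy nor the Auslander--Buchsbaum formula.
We also show that similar cycles give the nonvanishing theorems for fiber
products.
\end{abstract}

\maketitle

\section{Introduction}

Every ring below is commutative and Noetherian with identity, and every module
is finitely generated.

The \emph{Ext-index} of a ring is the supremum of those integers $p$ which
occur, for some modules $M$ and $N$, as the last degree with
$\Ext^p(M,N)\neq 0$. Let $R(k)$ denote the trivial extension of a local ring
$(R,\fm,k)$ by its residue field. Nasseh and Yoshino \cite{NY} showed that,
when $R$ is Artinian, $R(k)$ has Ext-index zero and satisfies the
Auslander--Reiten conjecture. Both facts come from their Theorem 3.1, which
holds for every local ring $R$ and says that
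$$
\Tor_n^{R(k)}(M,N)\neq 0
\quad\text{for all $n\geq 3$ and all non-free $M$ and $N$.}
$$

Several approaches to this theorem are known. The original one splits a
triangle in a derived category of bimodules and obtains a change of rings
formula for Tor. That formula was extended to DG algebras in \cite{AINS1}.
Viewing $R(k)$ as a fiber product gives the range $n\geq 5$; see \cite{NS}.

The shortest proof known to us rests on the fact that $k$ is a direct summand
of the second syzygy $\Omega^2M$. This is part of \cite[Theorem A]{ADDNT},
where it is attributed to \cite[Proposition 3.3(2)]{AINS2} and proved anew.
Written out, that route has four steps.
\begin{itemize}
\item[(a)] A socle element of a module which is also a minimal generator spans
a direct summand \cite[Lemma 2.3]{ADDNT}.
\item[(b)] The module $\Omega^2M$ contains such an element. Hence
$\Tor_{n-2}(k,N)$ is a direct summand of $\Tor_n(M,N)$.
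\item[(c)] The ring has depth zero, so $N$ has infinite projective dimension by
the Auslander--Buchsbaum formula.
\item[(d)] The Betti numbers of $N$ are the dimensions of the spaces
$\Tor_j(k,N)$, so none of these spaces vanishes.
\end{itemize}

Our purpose is to give a proof in which (a), (c) and (d) do not occur. We keep
only the observation behind (b), which belongs to the papers just cited: a basis
vector of a minimal resolution, multiplied by $x=(0,1)\in R(k)$, is a minimal
generator of the next syzygy. Instead of splitting this generator off, we lift
it and multiply by $x$ again. This produces vectors $e_1,e_2,\ldots$ with
$\partial e_{i+1}=xe_i$, and a nonzero class of $\Tor_n(M,N)$ is then given by
$e_{n-1}\otimes u$, where $u$ is any minimal relation of $N$. Only $M$ is
resolved, no module is decomposed, and Tor is never compared with Tor against
$k$.

In Section 2, we list the textbook facts that are used.

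In Section 3, we prove the theorem (Theorem \ref{main}) and recover its
consequences for Ext (Corollaries \ref{ext} and \ref{AR}).

In Section 4, which the main proof does not need, we run the same recursion over
fiber products (Theorem \ref{fiber}). There $k$ need not be a direct summand of
any positive syzygy.

\section{Preliminaries}

Let $(A,\fn,k)$ be a local ring, and let $M$ and $N$ be $A$-modules. The proof of
the theorem uses the following three facts and nothing else; see \cite{BH} and
\cite{W} for background.

\begin{itemize}
\item[(1)] The module $M$ has a minimal free resolution $(F,\partial)$, that is,
one with $\partial F_i\subseteq \fn F_{i-1}$ for all $i\geq 1$. If $M$ is not
free, then $F_1\neq 0$.

\item[(2)] We can write $N=G/L$ with $G$ free and $L\subseteq \fn G$. If $N$ is
not free, then $L\neq \fn L$ by Nakayama's lemma. Dimension shifting gives
$$
\Tor_n^A(M,N)\cong \HH_{n-1}(F\otimes_A L)\qquad (n\geq 2).
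$$

\item[(3)] A vector $e\in F_i\setminus \fn F_i$ has a unit among its coordinates.
Looking at that coordinate, we see that $ae\in\fn^2F_i$ forces $a\in \fn^2$, and
that $e\otimes u\in \fn(F_i\otimes_A L)$ forces $u\in \fn L$.
\end{itemize}

\section{Trivial extensions}

Let $(R,\fm,k)$ be a local ring. In this section $A=R(k)$ is the module
$R\oplus k$ with the product $(r,c)(r',c')=(rr',rc'+r'c)$. It is local with
maximal ideal $\fn=\fm\oplus k$. For $r,r'\in\fm$ this product is $(rr',0)$, so
the element $x=(0,1)$ of $\fn$ satisfies
\begin{equation}\label{x}
x\fn=0 \qquad\text{and}\qquad x\notin \fn^2 .
\end{equation}

\begin{theorem}[Nasseh--Yoshino]\label{main}
If the $A$-modules $M$ and $N$ are not free, then $\Tor_n^A(M,N)\neq 0$ for every
$n\geq 3$.
\end{theorem}

Fix a minimal free resolution $(F,\partial)$ of $M$.

\begin{lemma}\label{key}
There are vectors $e_i\in F_i\setminus\fn F_i$, for $i\geq 1$, with
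$\partial e_{i+1}=xe_i$.
\end{lemma}

\begin{proof}
Since $F_1\neq 0$, we can choose $e_1$. Given $e_i$, we have
$\partial(xe_i)\in x\fn F_{i-1}=0$, so $xe_i=\partial e_{i+1}$ for some
$e_{i+1}\in F_{i+1}$. If $e_{i+1}$ were in $\fn F_{i+1}$, then $xe_i$ would be in
$\fn^2F_i$, contrary to $x\notin\fn^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $N=G/L$ with $G$ free and $L\subseteq\fn G$, and pick
$u\in L\setminus \fn L$. Then $xu=0$, so in the complex $F\otimes_AL$ we have
$$
\partial(e_{n-1}\otimes u)=e_{n-2}\otimes xu=0 .
$$
The cycle $e_{n-1}\otimes u$ lies outside $\fn(F_{n-1}\otimes_AL)$, which contains
every boundary. Hence $\Tor_n^A(M,N)\cong\HH_{n-1}(F\otimes_AL)\neq 0$.
\end{proof}

\begin{remark}
Only \eqref{x} was used, so the proof applies to every local ring whose socle is
not contained in the square of the maximal ideal.

The hypothesis $n\geq 3$ enters because $e_{n-2}$ has to exist. The bound is known
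to be optimal; see the discussion in \cite[Section 2]{NS}. For instance, take
$R=k[[t]]$ and $M=N=A/tA$. Then $tA\cong A/xA$, and so
$$
\Tor_2^A(M,N)\cong\Tor_1^A(A/xA,A/tA)\cong (xA\cap tA)/xtA=0 .
$$
\end{remark}

For completeness we derive the two applications mentioned in Section 1, passing
from Tor to Ext as in \cite{NY}.

\begin{corollary}\label{ext}
Let $R$ be Artinian, and let $M$ and $N$ be $A$-modules with $\Ext_A^n(M,N)=0$ for
one value of $n\geq 3$. Then $M$ is free or $N$ is injective. Consequently $A$ has
Ext-index zero.
\end{corollary}

\begin{proof}
Matlis duality $(-)^\vee$ gives $\Tor^A_n(M,N^\vee)\cong\Ext_A^n(M,N)^\vee=0$. By
Theorem \ref{main}, $M$ or $N^\vee$ is free, and in the second case
$N\cong N^{\vee\vee}$ is injective. In both cases $\Ext_A^i(M,N)=0$ for all $i>0$.
\end{proof}

\begin{corollary}\label{AR}
Let $R$ be Artinian, and let $M$ be an $A$-module with $\Ext_A^n(M,M\oplus A)=0$
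for one value of $n\geq 3$. Then $M$ is free.
\end{corollary}

\begin{proof}
By Corollary \ref{ext}, we may assume that both $M$ and $A$ are injective. Over a
self-injective Artinian local ring, injective modules are free.
\end{proof}

\section{Fiber products}

Let $(A,\fn,k)$ now be a local ring with $\fn=I\oplus J$ for nonzero ideals $I$
and $J$. Equivalently, $A$ is a nontrivial fiber product $A/I\times_k A/J$. If
$\depth A>0$, then no submodule of a free module contains $k$, so step (b) of
Section 1 is unavailable. The recursion of Lemma \ref{key} still works, provided
that we multiply alternately by an element of $I$ and an element of $J$.

\begin{theorem}\label{fiber}
Let $M$ and $N$ be $A$-modules of projective dimension at least two.
\begin{itemize}
\item[$(1)$] We have $\Tor_n^A(M,N)\neq0$ for every even $n\geq 4$, or else for
every odd $n\geq 5$.
\item[$(2)$] If $\depth A=0$, then $\Tor_n^A(M,N)\neq 0$ for every $n\geq 5$.
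\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{NS}. Statement (1), with even $n\geq 6$ in place
of even $n\geq 4$, is proved in \cite{FJWW}. For an approach through direct
summands of syzygies, see \cite{NT} and \cite{T}. The decomposition in step (ii)
below is due to Dress and Kr\"amer \cite{DK}.

\begin{proof}
Note that $IJ\subseteq I\cap J=0$. Choose $x\in I\setminus\fn I$ and
$y\in J\setminus \fn J$. Neither lies in $\fn^2=\fn I\oplus\fn J$. Let $F$ and $G$
be minimal free resolutions of $M$ and $N$, and set $L=\partial G_2\subseteq G_1$.
For $i\geq 1$, call $e\in F_i\setminus\fn F_i$ an \emph{$I$-vector} if
$\partial e\in IF_{i-1}$, and define $J$-vectors in the same way.

(i) If $e\in F_i$ is an $I$-vector, then $\partial(ye)=0$, so $ye=\partial e'$ for
some $e'\in F_{i+1}$. Since $y\notin\fn^2$, we have $e'\notin\fn F_{i+1}$, and so
$e'$ is a $J$-vector. Likewise, a $J$-vector in $F_i$ yields an $I$-vector in
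$F_{i+1}$.

(ii) Let $i\geq 2$ and $Z=\partial F_i=\ker(F_{i-1}\to F_{i-2})$. This module lies
in $IF_{i-1}\oplus JF_{i-1}$, and $\partial$ maps the two summands into $IF_{i-2}$
and $JF_{i-2}$, which meet in zero. Therefore
$$
Z=(Z\cap IF_{i-1})\oplus(Z\cap JF_{i-1}).
$$
If the first summand is nonzero, it contains an element outside $\fn Z$ by
Nakayama's lemma, and any preimage of that element in $F_i$ is an $I$-vector. The
second summand gives $J$-vectors in the same way. Similarly
$L=(L\cap IG_1)\oplus(L\cap JG_1)$, and each nonzero summand contains an element
outside $\fn L$.

(iii) Suppose that $L\cap IG_1\neq0$, that $n\geq 4$, and that $F_{n-2}$ contains
a $J$-vector $e$. By (ii) there is $u\in (L\cap IG_1)\setminus \fn L$. As $Ju=0$,
the element $e\otimes u$ is a cycle of $F\otimes_AL$, and it lies outside
$\fn(F_{n-2}\otimes_AL)$. Hence $\Tor_n^A(M,N)\cong\HH_{n-2}(F\otimes_AL)\neq0$.

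We prove (1). Since $L\neq 0$, we may assume $L\cap IG_1\neq 0$ after exchanging
$I$ and $J$. Since $\partial F_2\neq 0$, step (ii) gives an $I$-vector or a
$J$-vector in $F_2$. By (i), there are $J$-vectors in all odd degrees $\geq 3$ or
in all even degrees $\geq 2$. Now apply (iii).

To prove (2), take $0\neq s\in\fn$ with $s\fn=0$. Its components in $I$ and $J$
are also killed by $\fn$, so by symmetry we may assume $s\in I$. For $i\geq 2$ we
have $sF_{i-1}\subseteq\partial F_i\cap IF_{i-1}$, and by induction on $i$ these
modules are nonzero. In the same way $L\cap IG_1\neq 0$. By (ii) there are
$I$-vectors in all degrees $\geq 2$, so by (i) there are $J$-vectors in all
degrees $\geq 3$. Step (iii) completes the proof.
\end{proof}

\end{document}
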